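\documentclass[reqno,12pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Mas}{\operatorname{Mas}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ii}{\mathrm{i}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the Morse--Maslov formula]{A short proof of the
Morse--Maslov formula for Schr\"odinger operators on $[0,1]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

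\begin{abstract}
For a matrix Schr\"odinger operator on $[0,1]$ with separated self-adjoint
boundary conditions, Howard and Sukhtayev expressed the Morse index through a
Maslov index and the Morse indices of two matrices. We give a short proof that
starts from the definition of the Maslov index and needs neither homotopy
invariance nor eigenvalue expansions. It applies to all separated self-adjoint
boundary conditions, and shows that for certain mixed ones the second matrix
has to be corrected.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $V\in C([0,1];\R^{n\times n})$ take symmetric values, and let $H$ be the
operator of the boundary value problem
\begin{equation}\label{eq:problem}
\begin{aligned}
Hy:=-y''+V(x)y&=\lambda y,\\
\alpha_1y(0)+\alpha_2y'(0)&=0,\\
\beta_1y(1)+\beta_2y'(1)&=0.
\end{aligned}
\end{equation}
The real $n\times n$ matrices in the boundary conditions are assumed to satisfy
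\begin{equation}\label{eq:sa}
\rank\begin{bmatrix}\alpha_1&\alpha_2\end{bmatrix}
=\rank\begin{bmatrix}\beta_1&\beta_2\end{bmatrix}=n,\qquad
\alpha_1\alpha_2^t=\alpha_2\alpha_1^t,\qquad
\beta_1\beta_2^t=\beta_2\beta_1^t .
\end{equation}
The Morse index $\Mor(H)$ is the number of negative eigenvalues of $H$, counted
with multiplicity. Our purpose is to give a short proof of the formula for
$\Mor(H)$ in \cite[Theorem 1.5]{HS}.

Formulas of this kind extend Sturm's oscillation theorem to systems; see
\cite[Chapter 10]{At} and \cite{Du}. The proof in \cite{HS} applies homotopy
invariance of the Maslov index to a rectangle in the $(x,\lambda)$-plane. Three
sides of the rectangle are evaluated by means of monotonicity in $\lambda$, a
lower bound for the spectrum, and a second-order expansion of resolvents and
Riesz projections adapted from \cite{CJLS}. The problem was revisited in
\cite{HLS} by expanding eigenvalues and eigenfunctions directly, and the method
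was extended to Hamiltonian systems in \cite{HJK}. Related counts have been
obtained from matrix Pr\"uffer phases \cite{SU} and from Duistermaat's triple
index \cite{HWY,BCLS}.

We first describe the objects in the formula. Let $X$ be the matrix solution of
\[
X''=VX,\qquad X(0)=\alpha_2^t,\qquad X'(0)=-\alpha_1^t,
\]
and put $Z=X'$. The solutions of $y''=Vy$ that satisfy the left boundary
condition are the functions $Xc$, $c\in\R^n$. The matrix $\binom{X}{Z}$ has
rank $n$ at every point. Also $X^tZ-Z^tX=0$, because this expression has
derivative zero and vanishes at $x=0$. Thus the columns of
$\binom{X(s)}{Z(s)}$ span a Lagrangian subspace $\ell(s)\subset\R^{2n}$. The
right boundary condition defines the Lagrangian subspace
$\ell_1=\ker\begin{bmatrix}\beta_1&\beta_2\end{bmatrix}$. As in \cite{HS},
$\Gamma_2$ is the path on which $\lambda=0$ and $s$ increases from
$s_0\in(0,1)$ to $1$. The Maslov index $\Mas(\ell,\ell_1;\Gamma_2)$ is defined
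in Section \ref{s:maslov}.

The two matrices come from the following normal form for boundary conditions.

\begin{theorem}[{\cite[Theorem 1.4.4]{BK}}]\label{t:BK}
Assume \eqref{eq:sa}. For $i=0,1$ there are mutually orthogonal projections
$P_{D_i},P_{N_i},P_{R_i}$ with sum $I$, and an invertible self-adjoint operator
$\Lambda_i$ on $P_{R_i}\R^n$, such that the boundary condition at $x=i$ is
equivalent to
\[
P_{D_i}y(i)=0,\qquad P_{N_i}y'(i)=0,\qquad
P_{R_i}y'(i)=\Lambda_iP_{R_i}y(i).
\]
\end{theorem}

Set $E_i=\ker P_{D_i}$ and $L_i=P_{R_i}\Lambda_iP_{R_i}$. Then $L_i$ is
symmetric with range in $E_i$, and the condition at $x=i$ reads
\begin{equation}\label{eq:bc}
y(i)\in E_i,\qquad y'(i)-L_iy(i)\perp E_i .
\end{equation}

\begin{definition}\label{d:BC}
Let $B$ be the symmetric operator on $E=E_0\cap E_1$ with quadratic form
$((L_0-L_1)p,p)$. Let $K=\ker B$, and let $Q$ be the orthogonal projection onto
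$K$. For $p\in K$ the functionals $(L_0p,\cdot)$ on $E_0$ and $(L_1p,\cdot)$ on
$E_1$ agree on $E$. Hence there is a unique vector $Gp\in E_0+E_1$ such that
\begin{equation}\label{eq:G}
(Gp,e)=(L_ip,e)\qquad\text{for all }e\in E_i,\quad i=0,1.
\end{equation}
Let $C$ be the symmetric operator on $K$ with quadratic form
\[
(Cp,p)=(V(0)p,p)-|Gp|^2 .
\]
\end{definition}

Explicitly, $Gp=(2I-P_{D_0}-P_{D_1})^{-1}(L_0+L_1)p$, with the inverse taken on
$E_0+E_1$. An operator on the zero space is regarded as invertible, with Morse
index $0$.

\begin{theorem}\label{t:main}
For problem \eqref{eq:problem}--\eqref{eq:sa}, suppose that $C$ is invertible.
Then for all sufficiently small $s_0>0$,
\begin{equation}\label{eq:main}
\Mor(H)=-\Mas(\ell,\ell_1;\Gamma_2)+\Mor(B)+\Mor(C).
\end{equation}
If the boundary conditions satisfy
\begin{equation}\label{eq:star}
(L_0-L_1)K\perp E_1,
\end{equation}
then $C=Q(V(0)-L_0^2)Q$ on $K$. In that case, whenever this operator is
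invertible on $K$ and $s_0$ is sufficiently small,
\begin{equation}\label{eq:HS}
\begin{split}
\Mor(H)={}&-\Mas(\ell,\ell_1;\Gamma_2)+\Mor(B)\\
&+\Mor\big(Q(V(0)-(P_{R_0}\Lambda_0P_{R_0})^2)Q\big).
\end{split}
\end{equation}
\end{theorem}

\begin{remark}\label{r:HS}
Formula \eqref{eq:HS} is the one in \cite[Theorem 1.5]{HS}, where $B$ is
introduced as the self-adjoint restriction of $L_0-L_1$ to $E$. Taken
literally, this means that $E$ is invariant under $L_0-L_1$. Then
$(L_0-L_1)K=\{0\}$, so \eqref{eq:star} holds and Theorem \ref{t:main} contains
their theorem in full. The identity $L_0p=L_1p$ on $K$ is also used in their
proof, in the last lemma of \cite[Section 3.3]{HS}.

For general boundary conditions $E$ need not be invariant, and $B$ has to be
defined by its quadratic form, as above. Read in this way, \eqref{eq:HS} can be
\emph{false}. Section \ref{s:appl} gives a counterexample, and shows that
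\eqref{eq:star} is exactly the condition under which \eqref{eq:HS} holds for
all non-degenerate potentials. Formula \eqref{eq:main} needs no such condition.
\end{remark}

\begin{remark}
The proof has two steps, and $\lambda=0$ in both. First we rotate the right
boundary condition through a full turn. Comparing quadratic forms gives one
inequality for each part of the turn. The two sides have the same total, so all
of the inequalities are equalities, and the Maslov index can be read off from
its definition. Second, one rescaling makes the quadratic form on $[0,s]$
converge as $s\to0$, and completing a square in the limit produces $B$ and $C$.
The only spectral theory needed is the min-max principle and the spectral
theorem for compact operators.
\end{remark}

\begin{remark}
Several ingredients have precedents. Lemma \ref{l:legendre} belongs to the
theory of Legendre forms of Hestenes \cite{He}. Varying a boundary condition is
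a standard device; see \cite{LS,BPS} for the resulting spectral flow. Lemma
\ref{l:count} is a comparison formula of the type found in \cite{Du,HWY,BCLS},
and what we contribute there is the proof by summation. For $V=0$, Berkolaiko
and Colin de Verdi\`ere \cite{BC} treat shrinking metric graphs by analytic
perturbation theory. The form of $B$, the extension argument behind
\eqref{eq:G}, and the non-positive term $-|Gp|^2$ all have counterparts in
their paper.
\end{remark}

Section \ref{s:maslov} recalls the definition of the Maslov index, Section
\ref{s:proof} proves Theorem \ref{t:main}, and Section \ref{s:appl} contains
examples.

\section{The Maslov index}\label{s:maslov}

We use the definition adopted in \cite{HS}, which comes from \cite{BF,Ph}.
Identify $\R^{2n}$ with $\C^n$ by $(p,q)\mapsto p+\ii q$. Let $\Pi_{\ell(s)}$
and $\Pi_{\ell_1}$ be the real orthogonal projections onto $\ell(s)$ and
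$\ell_1$, and set
\[
W_s=(I-2\Pi_{\ell(s)})(2\Pi_{\ell_1}-I).
\]

To write $W_s$ as a complex matrix, choose an orthonormal basis
$f_1,\dots,f_n$ of $\R^n$ and angles $\phi_1,\dots,\phi_n$ such that, for each
$m$, either
\[
f_m\in E_1\ \text{ and }\ L_1f_m=(\tan\phi_m)f_m,
\qquad\text{or}\qquad
f_m\perp E_1\ \text{ and }\ \phi_m=\pi/2 .
\]
Define the symmetric matrix $\Theta$ by $\Theta f_m=\phi_mf_m$. By
\eqref{eq:bc}, $\ell_1=e^{\ii\Theta}\R^n$.

Since $X^tZ=Z^tX$, we have $(X\pm\ii Z)^*(X\pm\ii Z)=X^tX+Z^tZ>0$. Therefore
$X\pm\ii Z$ are invertible and $(X+\ii Z)(X-\ii Z)^{-1}$ is unitary. The map
$z\mapsto(X+\ii Z)(X-\ii Z)^{-1}\bar z$ fixes $\ell=(X+\ii Z)\R^n$ pointwise and
negates $\ell^\perp=\ii\ell$, so it equals $2\Pi_\ell-I$. In the same way,
$2\Pi_{\ell_1}-I$ is the map $z\mapsto e^{2\ii\Theta}\bar z$. Hence
\begin{equation}\label{eq:W}
W_s=-(X(s)+\ii Z(s))(X(s)-\ii Z(s))^{-1}e^{-2\ii\Theta}.
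\end{equation}
This unitary matrix is continuous in $s$. It is denoted by $\tilde W_{s,0}$ in
\cite{HS}.

\begin{definition}\label{d:maslov}
Let $k(s,\epsilon)$ be the number of eigenvalues of $W_s$, with multiplicity,
on the arc $\{-e^{\ii\theta}:0\le\theta<\epsilon\}$. Choose a partition
$s_0<s_1<\dots<s_N=1$ and numbers $\epsilon_j\in(0,\pi)$ such that
$-e^{\pm\ii\epsilon_j}\notin\sigma(W_s)$ for all $s\in[s_{j-1},s_j]$. Then
\[
\Mas(\ell,\ell_1;\Gamma_2)
=\sum_{j=1}^N\big(k(s_j,\epsilon_j)-k(s_{j-1},\epsilon_j)\big).
\]
\end{definition}

Such a choice exists by continuity and compactness. We will use no property of
the Maslov index other than this definition.

\section{Application to the Schr\"odinger equation}\label{s:proof}

Let $\fq$ be a bounded symmetric bilinear form on a real Hilbert space, and
write $\fq[u]=\fq(u,u)$. We denote by $\Mor(\fq)$ the largest dimension of a
subspace on which $\fq$ is negative definite, and we put
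$\ker\fq=\{u:\fq(u,\cdot)=0\}$. We call $\fq$ a \emph{Legendre form} if it is
represented by $I+T$ with $T$ compact.

\begin{lemma}\label{l:legendre}
If $\fq$ is a Legendre form, then $\Mor(\fq)$ and $\dim\ker\fq$ are finite. If
in addition $\ker\fq=\{0\}$, then:
\begin{itemize}
\item[(i)] a subspace on which $\fq\le0$ has dimension at most $\Mor(\fq)$;
\item[(ii)] every bounded symmetric form sufficiently close to $\fq$ in norm
has Morse index $\Mor(\fq)$.
\end{itemize}
\end{lemma}

\begin{proof}
The spectral theorem for $T$ splits the space as
$\mathcal N\oplus\ker\fq\oplus\mathcal P$. The first two summands have finite
dimension, and for some $\delta>0$ we have $\fq[u]\le-\delta\|u\|^2$ on
$\mathcal N$ and $\fq[u]\ge\delta\|u\|^2$ on $\mathcal P$. This gives
finiteness. Now let $\ker\fq=\{0\}$ and $\|\fq'-\fq\|<\delta$. Then $\fq'$ is
negative definite on $\mathcal N$ and positive definite on $\mathcal P$. A
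subspace on which $\fq'\le0$ meets $\mathcal P$ trivially, so its dimension is
at most $\dim\mathcal N$. Both claims follow.
\end{proof}

We now introduce the forms to which the lemma will be applied. For
$\theta\in\R$ put
\[
\phi_m(\theta)=\phi_m+\tfrac\theta2,\qquad
\Theta_\theta=\Theta+\tfrac\theta2I,\qquad
S(\theta)=\{m:\cos\phi_m(\theta)=0\},
\]
and let $d(\theta)$ be the number of elements of $S(\theta)$. Writing
$u_m=(u,f_m)$, set
\begin{align*}
\cD&=\{u\in H^1((0,1);\R^n):u(0)\in E_0\},\\
\cD_\theta&=\{u\in\cD:u_m(1)=0\text{ for all }m\in S(\theta)\}.
\end{align*}
Thus $\cD_\theta$ has codimension $d(\theta)$ in $\cD$. For $0<s\le1$, define a
form on $\cD_\theta$ by
\begin{equation}\label{eq:h}
\begin{split}
h_{s,\theta}[u]={}&\int_0^1\big(|u'|^2+s^2(V(s\xi)u,u)\big)\,d\xi
+s\,(L_0u(0),u(0))\\
&-s\sum_{m\notin S(\theta)}\tan\phi_m(\theta)\,u_m(1)^2 .
\end{split}
\end{equation}
This is a Legendre form, because $H^1(0,1)$ embeds compactly in $C([0,1])$. It
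is $2\pi$-periodic in $\theta$. For fixed $\theta$ it is norm continuous in
$s$, because $V$ is uniformly continuous.

The form $h_{1,0}$ is the quadratic form of $H$ (see
\cite[Theorem 1.4.11]{BK}), so the min-max principle gives
\begin{equation}\label{eq:minmax}
\Mor(H)=\Mor(h_{1,0}).
\end{equation}

\begin{lemma}\label{l:kernel}
For all $s\in(0,1]$ and $\theta\in\R$,
\[
\dim\ker h_{s,\theta}=\dim_{\C}\ker(W_s+e^{\ii\theta}I).
\]
\end{lemma}

\begin{proof}
Test first against compactly supported functions, and then integrate by parts.
This shows that $u\in\ker h_{s,\theta}$ if and only if $y(x)=u(x/s)$ solves
$y''=Vy$ on $[0,s]$, satisfies \eqref{eq:bc} at $0$, and satisfies
\[
(\cos\Theta_\theta)\,y'(s)=(\sin\Theta_\theta)\,y(s).
\]
Equivalently, $y=Xc$ with $c$ in the kernel of the real matrix
\[
M=(\cos\Theta_\theta)Z(s)-(\sin\Theta_\theta)X(s).
\]
On the other hand, \eqref{eq:W} gives, at the point $s$,
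\begin{align*}
(W_s+e^{\ii\theta}I)\,e^{2\ii\Theta}(X-\ii Z)
&=e^{2\ii\Theta_\theta}(X-\ii Z)-(X+\ii Z)\\
&=-2\ii\,e^{\ii\Theta_\theta}M .
\end{align*}
Hence $W_s+e^{\ii\theta}I$ and $M$ have the same rank.
\end{proof}

\subsection{Crossings on $\Gamma_2$}

The next lemma expresses the count in Definition \ref{d:maslov} through Morse
indices.

\begin{lemma}\label{l:count}
For $0<s\le1$ and $0<\epsilon<2\pi$,
\[
k(s,\epsilon)=\Mor(h_{s,\epsilon})-\Mor(h_{s,0})
+\sum_{0<\theta\le\epsilon}d(\theta).
\]
\end{lemma}

\begin{proof}
Fix $s$, and write $\mu(\theta)=\Mor(h_{s,\theta})$ and
$\nu(\theta)=\dim\ker h_{s,\theta}$. By Lemma \ref{l:kernel},
$k(s,\epsilon)=\sum_{0\le\theta<\epsilon}\nu(\theta)$. The unitary matrix $W_s$
has $n$ eigenvalues, and each function $\cos\phi_m(\theta)$ vanishes exactly
once in $(0,2\pi]$. Therefore
\begin{equation}\label{eq:totals}
\sum_{0\le\theta<2\pi}\nu(\theta)=n=\sum_{0<\theta\le2\pi}d(\theta).
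\end{equation}
Choose a partition $0=\theta_0<\dots<\theta_J=2\pi$ that contains $\epsilon$
and every point of $[0,2\pi]$ at which $\nu$ or $d$ is nonzero.

Let $a<b$ be adjacent partition points and let $c\in(a,b)$. Then $\cD_c=\cD$
and $\ker h_{s,c}=\{0\}$. Each function $\tan\phi_m(\theta)$ increases on
$(a,b)$. It is continuous at an endpoint unless $\cos\phi_m(\theta)$ vanishes
there, in which case $u_m(1)=0$ on the corresponding domain. So \eqref{eq:h}
gives
\[
h_{s,c}\le h_{s,a}\ \text{ on }\cD_a,\qquad
h_{s,b}\le h_{s,c}\ \text{ on }\cD_b .
\]
On the direct sum of $\ker h_{s,a}$ and a negative subspace of $h_{s,a}$ of
dimension $\mu(a)$, we have $h_{s,c}\le h_{s,a}\le0$. By Lemma
\ref{l:legendre}(i),
\[
\mu(a)+\nu(a)\le\mu(c).
\]
A negative subspace of $h_{s,c}$ of dimension $\mu(c)$ meets $\cD_b$ in
dimension at least $\mu(c)-d(b)$, and $h_{s,b}$ is negative definite on the
intersection. Hence
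\[
\mu(c)\le\mu(b)+d(b).
\]
Combining the two inequalities, we obtain
\begin{equation}\label{eq:step}
\nu(\theta_{j-1})\le\mu(\theta_j)-\mu(\theta_{j-1})+d(\theta_j),
\qquad j=1,\dots,J .
\end{equation}

By \eqref{eq:totals} and $\mu(2\pi)=\mu(0)$, each side of \eqref{eq:step} sums
to $n$. Thus equality holds for every $j$. Summing over those $j$ with
$\theta_j\le\epsilon$ proves the lemma.
\end{proof}

\begin{proposition}\label{p:maslov}
For every $s_0\in(0,1)$,
\[
\Mas(\ell,\ell_1;\Gamma_2)=\Mor(h_{s_0,0})-\Mor(H).
\]
\end{proposition}

\begin{proof}
Take $s_j$ and $\epsilon_j$ as in Definition \ref{d:maslov}. For
$s\in[s_{j-1},s_j]$ the form $h_{s,\epsilon_j}$ has trivial kernel, by Lemma
\ref{l:kernel}. By Lemma \ref{l:legendre}(ii), its Morse index is locally
constant on this interval, and hence constant. The numbers $d(\theta)$ do not
depend on $s$, so Lemma \ref{l:count} yields
\[
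k(s_j,\epsilon_j)-k(s_{j-1},\epsilon_j)
=\Mor(h_{s_{j-1},0})-\Mor(h_{s_j,0}).
\]
Sum over $j$ and use \eqref{eq:minmax}.
\end{proof}

\subsection{The limit $s\to0$}

It remains to compute the Morse index on a short interval.

\begin{proposition}\label{p:small}
If $C$ is invertible, then for all sufficiently small $s>0$,
\[
\Mor(h_{s,0})=\Mor(B)+\Mor(C).
\]
\end{proposition}

\begin{proof}
The space $\cD_0$ consists of the $H^1$ functions with $u(0)\in E_0$ and
$u(1)\in E_1$. With $\|\cdot\|$ denoting the $L^2$ norm,
\begin{gather*}
h_{s,0}[u]=\|u'\|^2+s\,\fb[u]+s^2\int_0^1(V(s\xi)u,u)\,d\xi,\\
\fb(u,v):=(L_0u(0),v(0))-(L_1u(1),v(1)).
\end{gather*}
The constant functions in $\cD_0$ are the elements of $E$, and on them $\fb$ is
the form of $B$. Let $F$ be the orthogonal complement of $K$ in $E$, and let
$\cV=\{v\in\cD_0:v(0)\perp E\}$. Then $\cD_0=\cV\oplus F\oplus K$, so the
substitution
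\[
u=v+s^{-1/2}r+s^{-1}p,\qquad (v,r,p)\in\cV\times F\times K,
\]
is invertible and preserves the Morse index. Since $Bp=0$, we have
$\fb(r,p)=\fb[p]=0$, and therefore
\begin{align*}
h_{s,0}[u]={}&\|v'\|^2+2\fb(v,p)+(Br,r)+2s^{1/2}\fb(v,r)+s\,\fb[v]\\
&+\int_0^1\big(V(s\xi)(p+s^{1/2}r+sv),\,p+s^{1/2}r+sv\big)\,d\xi .
\end{align*}
As $s\to0$, these forms converge in norm on $\cV\times F\times K$ to the
Legendre form
\[
\fq[v,r,p]=\|v'\|^2+2\fb(v,p)+(Br,r)+(V(0)p,p).
\]

By \eqref{eq:G},
\[
\fb(v,p)=(Gp,v(0)-v(1))=-\int_0^1(Gp,v')\,d\xi ,
\]
and completing the square gives
\[
\fq[v,r,p]=\|v'-Gp\|^2+(Br,r)+(Cp,p).
\]
As $Gp\in E_0+E_1$, we can write $Gp=a_1-a_0$ in exactly one way with
$a_i\in E_i$ and $a_0\perp E$. The function $v_p(\xi)=a_0+\xi\,Gp$ belongs to
$\cV$, depends linearly on $p$, and has derivative $Gp$. Replacing $v$ by
$v+v_p$ thus turns $\fq$ into
\[
\|v'\|^2+(Br,r)+(Cp,p).
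\]
The first term is positive definite, since $\cV$ contains no nonzero constant.
The other two are non-degenerate on $F$ and $K$, respectively. Hence
$\ker\fq=\{0\}$ and $\Mor(\fq)=\Mor(B)+\Mor(C)$. Now apply Lemma
\ref{l:legendre}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Propositions \ref{p:maslov} and \ref{p:small} give \eqref{eq:main}. If
\eqref{eq:star} holds and $p\in K$, then the vector $L_0p\in E_0$ satisfies
\eqref{eq:G} for both values of $i$. Thus $Gp=L_0p$, and so
$C=Q(V(0)-L_0^2)Q$ on $K$.
\end{proof}

\begin{remark}
If $C$ is singular, apply Proposition \ref{p:small} to $V\pm\delta I$ with
$\delta>0$ small. Since $h_{s,0}$ is monotone in $V$, it follows that for all
small $s_0$ the left side of \eqref{eq:main} exceeds the right side by an
integer between $0$ and $\dim\ker C$.
\end{remark}

\section{Applications}\label{s:appl}

We illustrate Theorem \ref{t:main} with two examples, and then show that
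condition \eqref{eq:star} cannot be weakened.

\medskip\noindent
{\bf Example 1 (Dirichlet and Neumann-based cases).}
If either boundary condition is Dirichlet, then $E=\{0\}$, and for small $s_0$
we obtain $\Mor(H)=-\Mas(\ell,\ell_1;\Gamma_2)$. If $\alpha_2$ and $\beta_2$
are invertible, then $E=\R^n$, so \eqref{eq:star} holds. In this case
\[
B=\beta_2^{-1}\beta_1-\alpha_2^{-1}\alpha_1,\qquad
C=Q\big(V(0)-(\alpha_2^{-1}\alpha_1)^2\big)Q\big|_K .
\]
The boundary conditions in all four examples of \cite{HS} are of these types.

\medskip\noindent
{\bf Example 2 (Mixed case).}
Take $n=2$, $V=\frac14I$, and the boundary conditions
\[
y_1'(0)=0,\quad y_2(0)=0,\qquad y_1'(1)=y_2(1),\quad y_2'(1)=y_1(1).
\]
With $e_1,e_2$ the standard basis, we have
\[
E_0=\R e_1,\qquad L_0=0,\qquad E_1=\R^2,\qquad
L_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Hence $B=0$ and $K=\R e_1$, and $Q(V(0)-L_0^2)Q=\frac14$ on $K$.

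The solutions of $y''=Vy$ that satisfy the left condition are
$y=(c_1\cosh\frac x2,\,c_2\sinh\frac x2)$. Imposing the right condition at any
$s>0$ gives $c_1=2c_2$ and $c_2=2c_1$, so $y=0$. Thus $-1\notin\sigma(W_s)$ for
all $s\in(0,1]$, and the Maslov index is $0$. The right side of \eqref{eq:HS}
is therefore $0$.

However, $(\cosh x,\sinh x)$ is an eigenfunction of $H$ with eigenvalue
$-\frac34$, so \eqref{eq:HS} fails. In Theorem \ref{t:main} we have $Ge_1=e_2$
and $C=-\frac34$, and \eqref{eq:main} gives $\Mor(H)=1$.

\begin{proposition}
Suppose the boundary conditions do not satisfy \eqref{eq:star}. Then there is a
constant potential $V$ for which $Q(V(0)-L_0^2)Q$ is invertible on $K$ and
\eqref{eq:HS} fails for all sufficiently small $s_0$.
\end{proposition}

\begin{proof}
For $p\in K$ we have $L_0p\in E_0$ and $Gp-L_0p\perp E_0$. Therefore
\[
|Gp|^2=|L_0p|^2+(\Delta p,p),\qquad (\Delta p,p):=|Gp-L_0p|^2,
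\]
with $\Delta\ge0$ symmetric on $K$. If $\Delta$ were zero, then \eqref{eq:G}
with $i=1$ would give \eqref{eq:star}. So $\Delta\ne0$.

Choose $\delta>0$ smaller than every positive eigenvalue of $\Delta$, and let
$V=L_0^2+\delta I$. On $K$, the operator $Q(V(0)-L_0^2)Q=\delta I$ is
invertible with Morse index $0$, while $C=\delta I-\Delta$ is invertible with
Morse index $\rank\Delta$. By \eqref{eq:main}, the two sides of \eqref{eq:HS}
differ by $\rank\Delta>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{At} F.~V. Atkinson, \emph{Discrete and Continuous Boundary Problems},
Academic Press, New York, 1964.

\bibitem{BPS} R. Band, M. Prokhorova, and G. Sofer, \emph{Spectral flow and
Robin domains on metric graphs}, arXiv:2505.02039.

\bibitem{BC} G. Berkolaiko and Y. Colin de Verdi\`ere, \emph{Exotic eigenvalues
of shrinking metric graphs}, arXiv:2306.00631.

\bibitem{BCLS} G. Berkolaiko, G. Cox, Y. Latushkin, and S. Sukhtaiev, \emph{The
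Duistermaat index and eigenvalue interlacing for self-adjoint extensions of a
symmetric operator}, arXiv:2311.06701.

\bibitem{BK} G. Berkolaiko and P. Kuchment, \emph{Introduction to Quantum
Graphs}, Math. Surveys Monogr. 186, Amer. Math. Soc., Providence, 2013.

\bibitem{BF} B. Booss-Bavnbek and K. Furutani, \emph{The Maslov index: a
functional analytical definition and the spectral flow formula}, Tokyo J. Math.
21 (1998), 1--34.

\bibitem{CJLS} G. Cox, C.~K.~R.~T. Jones, Y. Latushkin, and A. Sukhtayev,
\emph{The Morse and Maslov indices for multidimensional Schr\"odinger operators
with matrix-valued potentials}, arXiv:1408.1103.

\bibitem{Du} J.~J. Duistermaat, \emph{On the Morse index in variational
calculus}, Adv. Math. 21 (1976), 173--195.

\bibitem{He} M.~R. Hestenes, \emph{Applications of the theory of quadratic
forms in Hilbert space to the calculus of variations}, Pacific J. Math. 1
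(1951), 525--581.

\bibitem{HJK} P. Howard, S. Jung, and B. Kwon, \emph{The Maslov index and
spectral counts for linear Hamiltonian systems on $[0,1]$}, J. Dynam.
Differential Equations 30 (2018), 1703--1729.

\bibitem{HLS} P. Howard, Y. Latushkin, and A. Sukhtayev, \emph{The Maslov index
for Lagrangian pairs on $\R^{2n}$}, arXiv:1608.00632.

\bibitem{HS} P. Howard and A. Sukhtayev, \emph{The Maslov and Morse indices for
Schr\"odinger operators on $[0,1]$}, J. Differential Equations 260 (2016),
4499--4549. Theorem and section numbers refer to arXiv:1603.02648.

\bibitem{HWY} X. Hu, L. Wu, and R. Yang, \emph{Morse index theorem of
Lagrangian systems and stability of brake orbit}, arXiv:1805.02018.

\bibitem{LS} Y. Latushkin and S. Sukhtaiev, \emph{An index theorem for
Schr\"odinger operators on metric graphs}, arXiv:1809.09344.

\bibitem{Ph} J. Phillips, \emph{Self-adjoint Fredholm operators and spectral
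flow}, Canad. Math. Bull. 39 (1996), 460--467.

\bibitem{SU} H. Schulz-Baldes and L. Urban, \emph{Space versus energy
oscillations of Pr\"ufer phases for matrix Sturm--Liouville and Jacobi
operators}, Electron. J. Differential Equations 2020, No. 76, 1--23.

\end{thebibliography}

\end{document}
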